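\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\om}{\omega^\times}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Inheritance of multiplicative Diophantine exponents]{A short proof of the inheritance of multiplicative Diophantine exponents}
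\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Y.~Zhang's theorem that a hyperplane and its nondegenerate submanifolds have the same multiplicative Diophantine exponent, and of the formula for this exponent. The nondivergence estimate that is needed is proved from scratch, by one minimization and one covering argument, with no induction on flags. The same proof gives inheritance in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

For $\q\in\Z^n$ put $|q_i|_+=\max(1,|q_i|)$ and $\Pi_+(\q)=\prod_{i=1}^n|q_i|_+$. The multiplicative Diophantine exponent $\om(\y)$ of $\y\in\R^n$ is the supremum of those $v$ for which infinitely many $\q\in\Z^n$ satisfy
\begin{equation}\label{eq:def}
|\langle\q,\y\rangle+p|<\Pi_+(\q)^{-v/n}\quad\text{for some }p\in\Z.
\end{equation}
With $\|\q\|^{-v}$ on the right one obtains the ordinary exponent $\omega(\y)$. Dirichlet's theorem gives
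\begin{equation}\label{eq:dirichlet}
\om(\y)\ge\omega(\y)\ge n.
\end{equation}
For a measure $\nu$ on $\R^n$, let $\om(\nu)$ be the $\nu$-essential supremum of $\om$. For a smooth submanifold $\MM$, define $\om(\MM)$ by means of its Riemannian volume.

Let $\LL\subset\R^n$ be an affine subspace. A smooth map $\f$ from an open subset of $\R^d$ to $\LL$ is \emph{nondegenerate in $\LL$} at a point if, for some $l$, its partial derivatives of orders $1,\dots,l$ at that point span the linear part of $\LL$. A submanifold of $\LL$ is nondegenerate in $\LL$ if it has such a local parametrization at almost every point.

Kleinbock and Margulis \cite{KM} proved that $\om(\MM)=n$ when $\MM$ is nondegenerate in $\R^n$. This settled conjectures of Baker and Sprind\v zuk that grew out of Mahler's problem \cite{Sp}; see \cite{BK} for the history. Kleinbock then showed that the property $\om=n$ \cite{K1} and the value of the ordinary exponent \cite{K2} pass from any affine subspace to its nondegenerate submanifolds. For the value of $\om$, Zhang proved the following two results \cite[Theorems 1.4 and 1.5]{Z}.

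\begin{theorem}\label{thm:main}
For every hyperplane $\LL\subset\R^n$ and every submanifold $\MM$ nondegenerate in $\LL$,
\begin{equation}\label{eq:inherit}
\om(\LL)=\om(\MM)=\inf_{\y\in\LL}\om(\y)=\inf_{\y\in\MM}\om(\y).
\end{equation}
\end{theorem}

Permuting coordinates does not change $\om$, so a hyperplane $\LL$ may be taken to be the image of
\begin{equation}\label{eq:L}
\y(\x)=(a_1x_1+\dots+a_{n-1}x_{n-1}+a_n,\,x_1,\dots,x_{n-1}),\qquad \x\in\R^{n-1}.
\end{equation}
Let $s-1$ of the numbers $a_1,\dots,a_{n-1}$ be nonzero. Put $\ba=(a_1,\dots,a_n)$, and let $\sigma(\ba)$ be the supremum of those $u$ for which $\operatorname{dist}(q\ba,\Z^n)<|q|^{-u}$ for infinitely many $q\in\Z$.

\begin{theorem}\label{thm:formula}
For the hyperplane \eqref{eq:L}, the common value in \eqref{eq:inherit} is
\[
v_\LL=\max\Big(n,\frac ns\,\sigma(\ba)\Big).
\]
\end{theorem}

We give a simpler proof of both theorems. As in \cite{Z}, they are proved more generally for good nonplanar maps on Besicovitch spaces with Federer measures (Theorem \ref{thm:general}). There are two simplifications.

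The first concerns the measure estimate. The proof in \cite{Z} quotes the quantitative nondivergence theorem of \cite{KM}, in the sharpened form of \cite{K2}. That theorem is proved by an induction on flags of subgroups of $\Z^{n+1}$, with a new covering at each level. We do not use it. Any power saving is enough for our purpose, and this has a direct proof. A lattice with a short vector has \emph{one} primitive subgroup whose covolume is far smaller than that of all others of the same rank (Lemma \ref{lem:isolate}), and a single covering argument then suffices (Lemma \ref{lem:nondiv}). The ingredients of Lemma \ref{lem:isolate} are known. Submodularity of covolumes is combined with the weights $k(m-k)$ by Eskin, Margulis and Mozes \cite[\S5]{EMM}, and the subgroup we select is a member of the Harder--Narasimhan filtration \cite{G}. The closest earlier work is that of de Saxc\'e \cite{dS}, who reproved the Kleinbock--Margulis estimate by means of such filtrations. The covering step is in the spirit of Sprind\v zuk's essential domains \cite{Sp}.

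The second concerns the passage to lattices. In \cite{Z} integer vectors are sorted by their number of nonzero entries, each class has its own rate of escape, and a converse lemma compares the classes. We put the exponent to be tested into the diagonal matrix and allow its determinant to exceed $1$. The classes, the rates and the converse lemma are then not needed.

Apart from calculus and linear algebra, the proof uses only Dirichlet's theorem, the Borel--Cantelli lemma and Besicovitch's covering theorem. A few more lines, using Minkowski's convex body theorem, answer the question with which \cite{Z} ends.

\begin{theorem}\label{thm:codim}
The equalities \eqref{eq:inherit} hold for affine subspaces $\LL$ of every codimension.
\end{theorem}

We know of no earlier proof of Theorem \ref{thm:codim}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} prove inheritance of ordinary exponents and of strong extremality for matrices, and describe the analogue for multiplicative exponents as apparently difficult. Breuillard and de Saxc\'e \cite{BS} compute multiplicative exponents of analytic manifolds whose Zariski closure is defined over $\overline{\mathbb Q}$. For related $p$-adic results see \cite{DG}.

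\section{Dynamics}

Vectors carry the Euclidean norm. For $g\in\GL_m(\R)$, let $\delta(g)$ be the length of a shortest nonzero vector of $g\Z^m$.

Fix $w>1$; it plays the role of $v/n$ in \eqref{eq:def}. For $\y\in\R^n$ let $\ell_\y$ be the linear form $\ell_\y(\z)=\langle\q,\y\rangle+p$ in the variable $\z=(\q,p)\in\R^{n+1}$. For $\bt\in\Z_{\ge0}^n$ put $t=t_1+\dots+t_n$ and define $h_\bt(\y)\in\GL_{n+1}(\R)$ by
\begin{equation}\label{eq:h}
h_\bt(\y)\z=\big(e^{-t_1}q_1,\dots,e^{-t_n}q_n,\;e^{wt}\ell_\y(\z)\big).
\end{equation}
Its determinant is $e^{(w-1)t}\ge1$. The matrices of \cite{KM,Z} correspond to $w=1$, and the next lemma adapts the computation in \cite[\S2]{KM}.

\begin{lem}\label{lem:dani}
If $\om(\y)>nw$, then there is $\gamma>0$ such that $\delta(h_\bt(\y))<e^{-\gamma t}$ for infinitely many $\bt$.
\end{lem}

\begin{proof}
For some $u>w$ there are integer vectors $\z=(\q,p)$ with $H=\Pi_+(\q)$ arbitrarily large and $|\ell_\y(\z)|<H^{-u}$. Choose $\eta>0$ with $w(1+n\eta)-u\le-\eta$, and put $t_i=\lceil\log(|q_i|_+H^\eta)\rceil$. Then $e^t\asymp H^{1+n\eta}$, and every coordinate of $h_\bt(\y)\z$ is $O(H^{-\eta})$. So any positive $\gamma<\eta/(1+n\eta)$ will do.
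\end{proof}

Let $\Gamma\subset\Z^m$ be a subgroup of rank $k$. It is \emph{primitive} if $\Gamma=\R\Gamma\cap\Z^m$. The covolume $\|g\Gamma\|$ is the $k$-dimensional volume of the parallelepiped spanned by a basis of $g\Gamma$; it equals $1$ if $k=0$. If the columns of a matrix $V$ form a basis of $\Gamma$, then by the Cauchy--Binet formula $\|g\Gamma\|$ is the norm of the vector of $k\times k$ minors of $gV$. Only the last row of $h_\bt(\y)V$ depends on $\y$, and it does so affinely. Hence
\begin{equation}\label{eq:affine}
\|h_\bt(\y)\Gamma\|=\|A_{\bt,\Gamma}(\y)\|,
\end{equation}
where $A_{\bt,\Gamma}$ is an affine map with at most $2^{n+1}$ components.

\section{Quantitative Nondivergence}

We recall the terminology of \cite{KM,KLW,K2}. Balls are open. A metric space $X$ is \emph{Besicovitch} if there is $N$ with the following property: whenever each point of a bounded set is the center of a given ball, countably many of these balls cover the set, with no point of $X$ lying in more than $N$ of them. Such a space is separable. Let $\mu$ be a nonzero locally finite Borel measure on $X$. Its support is again Besicovitch and has full measure, so \emph{we replace $X$ by $\supp\mu$}.

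The measure $\mu$ is \emph{Federer} if almost every point has a neighborhood $U$ on which, for some $D$,
\begin{equation}\label{eq:federer}
\mu(B(x,3r))\le D\,\mu(B(x,r))\qquad\text{whenever }B(x,3r)\subset U.
\end{equation}
A function $\phi$ is \emph{$(C,\alpha)$-good} on $U$ if, for all balls $I\subset U$ and all $\epsilon>0$,
\begin{equation}\label{eq:good}
\mu\{x\in I:|\phi(x)|<\epsilon\}\le C\big(\epsilon/\|\phi\|_I\big)^\alpha\mu(I),
\qquad\text{where }\|\phi\|_I=\sup_I|\phi|.
\end{equation}
Let $\f\colon X\to\LL$ be continuous. The pair $(\f,\mu)$ is \emph{good} if almost every point has a neighborhood on which all the functions $\psi\circ\f$, with $\psi\colon\LL\to\R$ affine, are $(C,\alpha)$-good for the same $C,\alpha>0$. It is \emph{nonplanar in $\LL$} if the image of every ball has affine span $\LL$.

The following known fact (\cite[Proposition 3.4]{KM}, \cite{K1}) serves only to place manifolds in this setting. For completeness we prove it, by a standard kind of subdivision argument. Give $\R^d$ Lebesgue measure $\lambda$ and the maximum metric, so that balls are cubes. Then $\lambda$ is Federer, and open subsets of $\R^d$ are Besicovitch by Besicovitch's covering theorem.

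\begin{lem}\label{lem:smooth}
If $U\subset\R^d$ is open and $\f\colon U\to\LL$ is nondegenerate in $\LL$ at every point, then $(\f,\lambda)$ is good and nonplanar in $\LL$.
\end{lem}

\begin{proof}
Fix $x_0\in U$, with $l$ as in the definition of nondegeneracy. Let $\phi=\psi\circ\f$, where $\psi$ ranges over the unit sphere of the space of affine functions on $\LL$. The Taylor polynomial of $\phi$ of order $l$ at $x_0$ is never zero, which gives nonplanarity. By compactness, for $x$ near $x_0$ the Taylor polynomial $P$ of $\phi$ of order $l$ at $x$ has a coefficient bounded away from zero, uniformly in $x$ and $\psi$. So on small cubes $I=B(x,r)$ we have, uniformly,
\begin{equation}\label{eq:taylor}
\|P\|_I\gg r^l,\qquad \|\phi-P\|_I=o(r^l)\quad(r\to0).
\end{equation}

All norms on the polynomials of degree at most $l$ are equivalent. Hence there are an integer $K\ge2$ and $\tau\in(0,\frac12)$, depending only on $d$ and $l$, with the following property. When $I$ is cut into $K^d$ equal cubes $J$, we have $\|P\|_J\ge2\tau\|P\|_I$ for every $J$, and $|P|\ge2\tau\|P\|_I$ throughout at least one $J$. (For the latter, use $\|\nabla P\|_I\ll\|P\|_I/r$ and take $J$ at a maximum of $|P|$.) By \eqref{eq:taylor}, both statements hold for $\phi$, with $\tau$ in place of $2\tau$, for all cubes $I$ in some neighborhood of $x_0$.

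Discard a cube $J$ on which $|\phi|\ge\tau\|\phi\|_I$, and repeat inside each of the others. After $j$ steps we get
\[
\lambda\{x\in I:|\phi(x)|<\tau^j\|\phi\|_I\}\le(1-K^{-d})^j\lambda(I).
\]
This gives \eqref{eq:good} with $\tau^\alpha=1-K^{-d}$ and $C=\tau^{-\alpha}$.
\end{proof}

The next two lemmas replace the quantitative nondivergence theorem. We use the standard inequality
\begin{equation}\label{eq:submod}
\|g(\Gamma\cap\Gamma')\|\,\|g(\Gamma+\Gamma')\|\le\|g\Gamma\|\,\|g\Gamma'\|
\end{equation}
for primitive $\Gamma,\Gamma'$. To see it, extend a basis of $g(\Gamma\cap\Gamma')$ to a basis of $g\Gamma'$. The same new vectors extend a basis of $g\Gamma$ to a basis of $g(\Gamma+\Gamma')$. Each new vector multiplies the volume by its distance from the span of its predecessors, and in the second extension this span contains the one in the first.

\begin{lem}\label{lem:isolate}
Let $m\ge2$ and $c=1/m^2$. Suppose that $g\in\GL_m(\R)$ has $|\det g|\ge1$ and $\delta(g)<1$. Then there is a primitive $\Gamma\subset\Z^m$ of rank $k$, $0<k<m$, such that $\|g\Gamma\|\le\delta(g)$ and
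\[
\|g\Gamma'\|\ge\|g\Gamma\|^{1-c}\qquad\text{for every primitive $\Gamma'\ne\Gamma$ of rank $k$}.
\]
\end{lem}

\begin{proof}
Put $\kappa(k)=k(m-k)$. Among the subgroups of ranks $1,\dots,m-1$ choose $\Gamma$ to minimize
\[
\theta=\|g\Gamma\|^{1/\kappa(\rk\Gamma)},
\]
and let $k$ be its rank. The minimum exists because covolumes are lengths of nonzero vectors in the lattices $\bigwedge^j(g\Z^m)$. By minimality $\Gamma$ is primitive and $\theta^{m-1}\le\delta(g)<1$. Since $\kappa(k)\ge m-1$, we get $\|g\Gamma\|\le\delta(g)$.

Every subgroup $\Delta$ satisfies $\|g\Delta\|\ge\theta^{\kappa(\rk\Delta)}$; in ranks $0$ and $m$ this just says $\|g\Delta\|\ge1$. If $\Gamma'\neq\Gamma$ is primitive of rank $k$, then $\Gamma\cap\Gamma'$ and $\Gamma+\Gamma'$ have ranks $k-i$ and $k+i$ with $i\ge1$. As $\kappa(k-i)+\kappa(k+i)=2\kappa(k)-2i^2$, inequality \eqref{eq:submod} gives
\[
\|g\Gamma'\|\ge\theta^{\kappa(k)-2i^2}=\|g\Gamma\|^{1-2i^2/\kappa(k)}\ge\|g\Gamma\|^{1-c}.\qedhere
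\]
\end{proof}

For the rest of this section $\LL$ is any affine subspace, $\mu$ is Federer, $(\f,\mu)$ is good and nonplanar in $\LL$, and $c=1/(n+1)^2$. Call a ball $B=B(x_0,r_0)$ \emph{admissible} if $\tilde B=B(x_0,7r_0)$ has finite measure and, for some $D,C,\alpha$, \eqref{eq:federer} holds on $\tilde B$ and all the functions $\psi\circ\f$ are $(C,\alpha)$-good on $\tilde B$. By separability, countably many admissible balls cover almost all of $X$.

\begin{lem}\label{lem:nondiv}
Let $B$ be admissible and $\rho>0$. Suppose that $\bt$ is such that the functions $\phi_\Gamma(x)=\|h_\bt(\f(x))\Gamma\|$ satisfy $\|\phi_\Gamma\|_B\ge\rho$ for all nonzero subgroups $\Gamma\subset\Z^{n+1}$. Then for all $\epsilon>0$
\begin{equation}\label{eq:nondiv}
\mu\{x\in B:\delta(h_\bt(\f(x)))<\epsilon\}\ll\epsilon^{c\alpha},
\end{equation}
with an implied constant independent of $\bt$ and $\epsilon$.
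\end{lem}

\begin{proof}
Each $\phi_\Gamma$ is $(C',\alpha)$-good on $\tilde B$ with $C'=2^{(n+1)\alpha}C$. Indeed, by \eqref{eq:affine} it is enough to apply \eqref{eq:good} to the component of $A_{\bt,\Gamma}\circ\f$ with the largest supremum norm on $I$.

Put $\epsilon_j=e^{1-j}$ and $\rho_j=e^{-(1-c)j}$. Let $E_{k,j}$ be the set of $x\in B$ for which there is a primitive $\Gamma_x$ of rank $k$ with
\begin{equation}\label{eq:E}
\phi_{\Gamma_x}(x)<\epsilon_j,\qquad \phi_\Gamma(x)\ge\rho_j\ \text{ for all other primitive $\Gamma$ of rank $k$}.
\end{equation}
Since $\mu(B)<\infty$, we may assume that $\epsilon<1$ is so small that $\epsilon_j<\rho_j<\rho$ whenever $e^{-j}<\epsilon$. For $x$ in the set in \eqref{eq:nondiv}, take $\Gamma_x$ from Lemma \ref{lem:isolate} and the integer $j$ with $e^{-j}\le\phi_{\Gamma_x}(x)<e^{1-j}$. Then $x\in E_{k,j}$, where $1\le k\le n$ and $e^{-j}<\epsilon$. By summing a geometric series, it therefore suffices to prove $\mu(E_{k,j})\ll e^{-c\alpha j}$ for such $k$ and $j$.

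For $x\in E_{k,j}$ let $r_x$ be the distance from $x$ to the closed set $\{\phi_{\Gamma_x}\ge\rho_j\}$. This set misses $x$ and meets $B$, so $0<r_x<2r_0$. Thus $B(x,3r_x)$ lies in $\tilde B$ and contains a point where $\phi_{\Gamma_x}\ge\rho_j$.

If $x'\in E_{k,j}\cap B(x,r_x)$, then $\phi_{\Gamma_x}(x')<\rho_j$. By \eqref{eq:E} at $x'$, this forces $\Gamma_{x'}=\Gamma_x$, and so $\phi_{\Gamma_x}(x')<\epsilon_j$. Applying \eqref{eq:good} to $\phi_{\Gamma_x}$ on $B(x,3r_x)$, and then \eqref{eq:federer}, we obtain
\[
\mu\big(E_{k,j}\cap B(x,r_x)\big)\le C'D\,(\epsilon_j/\rho_j)^\alpha\,\mu(B(x,r_x)).
\]
Cover $E_{k,j}$ by countably many of the balls $B(x,r_x)$, with multiplicity at most $N$. Then
\[
\mu(E_{k,j})\le NC'D\,(\epsilon_j/\rho_j)^\alpha\mu(\tilde B)\ll e^{-c\alpha j}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:criterion}
Let $w>1$. Suppose that there is a finite set $Y\subset\LL$ such that
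\begin{equation}\label{eq:criterion}
\max_{\y\in Y}\|h_\bt(\y)\Gamma\|\gg1
\end{equation}
uniformly in $\bt\in\Z_{\ge0}^n$ and in the nonzero subgroups $\Gamma\subset\Z^{n+1}$. Then $\om(\f(x))\le nw$ for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
Fix an admissible ball $B$. By nonplanarity each $\y\in Y$ is a finite affine combination $\sum_i\beta_i\f(x_i)$ with $x_i\in B$. By \eqref{eq:affine},
\[
\|h_\bt(\y)\Gamma\|\le\Big(\sum_i|\beta_i|\Big)\sup_{x\in B}\|h_\bt(\f(x))\Gamma\|.
\]
So Lemma \ref{lem:nondiv} applies to all $\bt$ with the same $\rho$. For each rational $\gamma>0$ the series $\sum_\bt e^{-c\alpha\gamma t}$ converges. By the Borel--Cantelli lemma, almost every $x\in B$ satisfies $\delta(h_\bt(\f(x)))<e^{-\gamma t}$ for only finitely many $\bt$. Now apply Lemma \ref{lem:dani}.
\end{proof}

\section{Proof of Main Theorems}

\begin{theorem}\label{thm:general}
Let $\LL$ be the hyperplane \eqref{eq:L}.
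\begin{enumerate}
\item[(i)] Every $\y\in\LL$ satisfies $\om(\y)\ge v_\LL$.
\item[(ii)] Suppose that $X$ is Besicovitch, $\mu$ is Federer, $\f\colon X\to\LL$ is continuous, and $(\f,\mu)$ is good and nonplanar in $\LL$. Then $\om(\f(x))=v_\LL$ for $\mu$-almost every $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\z=(\q,p)$ write $q_{n+1}=p$, and consider the linear forms $b_i=a_iq_1+q_{i+1}$, $1\le i\le n$. Thus $\bb=q_1\ba+(q_2,\dots,q_{n+1})$ and
\begin{equation}\label{eq:forms}
\ell_{\y(\x)}=x_1b_1+\dots+x_{n-1}b_{n-1}+b_n.
\end{equation}
Suppose that $\z$ is a nonzero integer vector with $\|\bb\|<1$. Then $q_1\ne0$. Moreover $q_{i+1}=0$ when $a_i=0$, and $|q_{i+1}|_+\asymp|q_1|$ when $a_i\neq0$. So, with constants depending only on $\ba$,
\begin{equation}\label{eq:height}
\|\bb\|<1\quad\Longrightarrow\quad\Pi_+(\q)\asymp|q_1|^s.
\end{equation}

(i) Let $0<u<\sigma(\ba)$. There are integer vectors $\z$ with $|q_1|$ arbitrarily large and $\|\bb\|<|q_1|^{-u}$. For fixed $\y\in\LL$ they satisfy $|\ell_\y(\z)|\ll\Pi_+(\q)^{-u/s}$, by \eqref{eq:forms} and \eqref{eq:height}. Hence $\om(\y)\ge nu/s$. Together with \eqref{eq:dirichlet} this proves (i).

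(ii) By (i) we may assume $\sigma(\ba)<\infty$. It is enough to check \eqref{eq:criterion} for each $w>\max(1,\sigma(\ba)/s)$, since we can then let $nw$ decrease to $v_\LL$ along a sequence. Take
\[
Y=\{\y(0),\y(\mathbf e_1),\dots,\y(\mathbf e_{n-1})\},
\]
where the $\mathbf e_i$ are the standard basis vectors. By \eqref{eq:forms}, each $b_i$ is either one of the forms $\ell_\y$, $\y\in Y$, or a difference of two of them.

\emph{Rank one.} Let $\Gamma=\Z\z$. If $|q_i|>e^{t_i}$ for some $i\le n$, then $\|h_\bt(\y)\z\|>1$ for all $\y$. Otherwise $e^t\ge\Pi_+(\q)$, because all $t_i\ge0$, and so
\[
\max_{\y\in Y}\|h_\bt(\y)\z\|\gg\Pi_+(\q)^w\|\bb\|.
\]
If $\|\bb\|\ge1$, the right side is at least $1$. If $\|\bb\|<1$, it is $\asymp|q_1|^{sw}\|\bb\|$ by \eqref{eq:height}. Since $sw>\sigma(\ba)$, this quantity is less than $1$ for only finitely many such $\z$, and it never vanishes because $\ba\notin\mathbb Q^n$. So it is bounded away from zero.

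\emph{Rank $k\ge2$.} Here no Diophantine condition is needed, as Kleinbock observed in \cite[Lemma 4.6]{K1}. Let the columns of $V$ form a basis of $\Gamma$, and let $R_1,\dots,R_{n+1}\in\Z^k$ be the rows of $V$. Choose $k$ linearly independent rows, including $R_1$ if $R_1\ne0$. Since $k\ge2$, the last of them is $R_{i+1}$ for some $i\ge1$. Let $J\subset\{1,\dots,n\}$ index the others.

The determinant of the chosen rows is a nonzero integer. It does not change when $R_{i+1}$ is replaced by $a_iR_1+R_{i+1}=b_iV$, because either $R_1=0$ or $1\in J$. By linearity in that row, there is $\y\in Y$ for which the rows $R_j$ $(j\in J)$ and $\ell_\y V$ have determinant at least $1/2$ in absolute value. The corresponding minor of $h_\bt(\y)V$ is this determinant times $e^{wt-\sum_{j\in J}t_j}\ge1$. Hence $\|h_\bt(\y)\Gamma\|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
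Nondegeneracy at a point is an open condition, so almost all of $\MM$ is covered by countably many parametrizations to which Lemma \ref{lem:smooth} applies. By Theorem \ref{thm:general}, the function $\om$ is at least $v_\LL$ everywhere on $\MM$ and equals $v_\LL$ almost everywhere on $\MM$. The same holds for $\LL$, which is nondegenerate in itself. So all four quantities in \eqref{eq:inherit} equal $v_\LL$.
\end{proof}

\begin{remark}
The version for measures in \cite[Theorem 4.6]{Z} is phrased as the equivalence, for $v\ge n$, of three statements: $\inf_{\supp\mu}\om\circ\f\le v$; $\om(\f_*\mu)\le v$; and an auxiliary condition on lattices, which is afterwards reduced to $\sigma(\ba)\le sv/n$. Theorem \ref{thm:general} gives this equivalence with the third statement in its reduced form.
\end{remark}

\section{Higher Codimension}

Proposition \ref{prop:criterion} does not require $\LL$ to be a hyperplane. As in Kleinbock's proof of the dichotomy for ordinary exponents \cite{K3}, its hypothesis can be checked at a single point by Minkowski's theorem.

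\begin{theorem}\label{thm:anycodim}
Let $\LL\subset\R^n$ be any affine subspace, and let $X,\mu,\f$ satisfy the hypotheses of Theorem \ref{thm:general}(ii). Then $\om(\f(x))=\inf_{\y\in\LL}\om(\y)$ for $\mu$-almost every $x$.
\end{theorem}

\begin{proof}
We may assume that the infimum is finite. Take $\y\in\LL$ and $w$ with $nw>\om(\y)$; then $w>1$ by \eqref{eq:dirichlet}. Among nonzero $\z\in\Z^{n+1}$, the quantity $\Pi_+(\q)^w|\ell_\y(\z)|$ is less than $1$ only finitely often. It never vanishes, since the multiples of a zero would give $\om(\y)=\infty$. So it is always at least some $\eta\in(0,1]$.

For any $\bt$ and $\z$, either $|q_i|>e^{t_i}$ for some $i\le n$, or $e^t\ge\Pi_+(\q)$. Hence $\delta(h_\bt(\y))\ge\eta$ for all $\bt$. Minkowski's convex body theorem, applied in the span of $h_\bt(\y)\Gamma$, now gives $\|h_\bt(\y)\Gamma\|\gg\eta^{\rk\Gamma}\ge\eta^{n+1}$. This is \eqref{eq:criterion} with $Y=\{\y\}$, so $\om(\f(x))\le nw$ almost everywhere. Let $nw$ decrease to the infimum along a sequence. The opposite inequality holds because $\f(X)\subset\LL$.
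\end{proof}

Theorem \ref{thm:codim} follows from this and Lemma \ref{lem:smooth}, exactly as in \S4.

\begin{remark}
Lemma \ref{lem:nondiv} has the exponent $\alpha/(n+1)^2$ where the theorem of \cite{KM,K2} has $\alpha$. The loss has no effect on Diophantine exponents, but the lemma does not replace that theorem in applications that need the exponent $\alpha$.
\end{remark}

\end{document}
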